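\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\MM}{\mathfrak M}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[A short proof of the Poisson basis theorem]{A short proof of the Poisson basis theorem for Dicksonian Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of the following result of Le\'on S\'anchez and Sierra.

\medskip
\noindent{\bf Theorem.} In characteristic zero, radical Poisson ideals in the symmetric algebra of a Dicksonian graded Lie algebra satisfy the ascending chain condition.
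\medskip

The proof uses no prime ideals, reduced sequences or elimination algorithm. We adjoin the variables one at a time, apply Hilbert's basis theorem at each stage, and reach a contradiction by cancelling a single leading term.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a field $\kk$ of characteristic zero. A \emph{Poisson algebra} is a commutative $\kk$-algebra $A$ with a Lie bracket $\{-,-\}$ that is a derivation in each argument, and an ideal $I$ of $A$ is \emph{Poisson} if $\{A,I\}\subseteq I$. The bracket of a Lie algebra $\g$ extends uniquely to a Poisson bracket on its symmetric algebra $S(\g)$. When $\g$ is infinite-dimensional, $S(\g)$ is not a noetherian ring, but one may still hope for an ascending chain condition (ACC) on its Poisson ideals, or at least on the radical ones.

The question comes from the study of enveloping algebras. Petukhov and Sierra conjectured that the enveloping algebra of the positive Witt algebra $W_+$ has ACC on two-sided ideals, and as evidence they proved that $S(W_+)$ has ACC on radical Poisson ideals \cite[Conjecture~1.3, Theorem~2.15]{PS}; see \cite{Pham} for recent progress on such conjectures. Le\'on S\'anchez and Sierra then isolated a combinatorial condition on a graded Lie algebra, recalled in Section~\ref{sec:dickson}, which suffices for the Poisson statement. Their main result is the following.

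\begin{theorem}\label{thm:intro}
{\rm (\cite[Theorem~1.2]{LS}; Theorem~\ref{thm:main} below)}
For every Dicksonian graded Lie algebra $\g$ over a field of characteristic zero, each ascending chain of radical Poisson ideals of $S(\g)$ stabilises.
\end{theorem}

They apply it to the Virasoro algebra and to the simple graded Lie algebras of polynomial growth \cite[\S5]{LS}. The word ``radical'' cannot be omitted, as is shown by \cite[Remark~1.3]{LS} and, for loop algebras, by \cite[\S3]{PS2}.

The proof in \cite{LS}, which is the only one we know in this generality, is modelled on Kolchin's proof of the differential basis theorem \cite{Kolchin}. The theory of conservative systems reduces the problem to prime Poisson ideals. An elimination algorithm, which has to handle both the largest and the smallest variables of a polynomial, is then developed for reduced sequences. Finally, each prime is recovered from a finite reduced sequence by saturating with respect to initials and separants. Burton \cite{Burton} takes a similar route for rings with commuting operators.

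Our purpose is to prove Theorem~\ref{thm:intro} without these three stages. Let $I$ be maximal among the radical Poisson ideals that are not finitely generated. We list the variables so that each new one is either larger or smaller than all of its predecessors, and let $J_n$ be the radical Poisson ideal generated by the elements of $I$ in the first $n$ variables. By Hilbert's basis theorem, the chain $(J_n)$ jumps infinitely often. The Dicksonian condition supplies two jumps $m<n$ such that $J_m$ contains a polynomial that is linear in the $n$th variable. One cancellation against this polynomial shows that there was no jump at $n$. The details are in Section~\ref{sec:separants}. Apart from Hilbert's basis theorem and Zorn's lemma, everything we use is proved here.

\begin{remark}
The individual tools are not new. The maximal counterexample and Lemma~\ref{lem:split} go back to the classical proofs of the Ritt--Raudenbush theorem; see \cite{Raudenbush}, \cite[Chapter~VII]{Kaplansky} and \cite[Chapter~0]{Kolchin}. Li and Wang \cite{LW} use the same closing step for difference ideals. Lemma~\ref{lem:linear} is a form of \cite[Lemma~4.2]{LS}, itself an analogue of a basic fact of differential algebra. Differentiating a minimal equation, and treating separately the loci where the derivative does and does not vanish, is also the method of \cite[\S2]{PS} and of Draisma \cite{Draisma}. Our contribution is to combine these tools along the chain $(J_n)$, so that elimination becomes unnecessary. The longer argument of \cite{LS} also gives a description of the prime Poisson ideals, which we neither need nor recover.
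\end{remark}

\medskip

{\bf Notation:} A \emph{graded} Lie algebra is a $\ZZ$-graded Lie $\kk$-algebra whose homogeneous components are finite-dimensional, and $\deg$ always refers to this grading. We write $\deg_x f$ for the degree of a polynomial $f$ in the variable $x$, with $\deg_x0=-\infty$.

\section{A review on radical Poisson ideals}\label{sec:review}

This section contains two standard lemmas, valid in any Poisson algebra $A$.

Radical Poisson ideals are closed under intersections and under unions of nonempty chains. We write $\gen{\Sigma}$ for the smallest radical Poisson ideal containing $\Sigma\subseteq A$, and call a radical Poisson ideal \emph{finitely generated} if it equals $\gen{\Sigma}$ for a finite set $\Sigma$. A finite subset of the union of a chain lies in one member of the chain. Therefore:
\begin{enumerate}
\item[(F)] if the union of a chain of radical Poisson ideals is finitely generated, then it is a member of the chain.
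\end{enumerate}

\begin{lemma}\label{lem:zorn}
Suppose that $A$ does not have ACC on radical Poisson ideals. Then there is a radical Poisson ideal $I$, not finitely generated, such that $\gen{I,s}$ is finitely generated for every $s\in A\setminus I$.
\end{lemma}

\begin{proof}
Consider the set of radical Poisson ideals that are not finitely generated. By (F), it contains the union of an infinite strictly ascending sequence, and it is closed under unions of nonempty chains. Zorn's lemma gives a maximal element $I$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $J$ be a radical Poisson ideal and let $s,f\in A$. If $sf\in J$ and $f\in\gen{J,s}$, then $f\in J$.
\end{lemma}

\begin{proof}
The ideal $K=\{a\in A: af\in J\}$ is radical, since $a^kf\in J$ implies $(af)^k\in J$. It is also Poisson: for $a\in K$ and $b\in A$ we have
$$\{b,a\}f^2=\{b,af\}f-af\{b,f\}\in J,$$
so $(\{b,a\}f)^2\in J$ and $\{b,a\}\in K$. As $K$ contains $J$ and $s$, it contains $f$. Thus $f^2\in J$, and so $f\in J$.
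\end{proof}

\section{Dicksonian Lie algebras}\label{sec:dickson}

We now recall the hypothesis of the theorem, as defined in \cite[\S3]{LS}.

Let $\g$ be a graded Lie algebra. Choose a homogeneous basis $\MM$ with a total order such that $\deg x<\deg y$ implies $x<y$. Only finitely many elements of $\MM$ lie between any two given ones. We regard $S(\g)$ as the polynomial ring $\kk[\MM]$. Let $\MM_+$ and $\MM_-$ be the sets of basis elements of positive and of negative degree. For $0\neq e\in\g$, let $\ell_+(e)$ and $\ell_-(e)$ be the largest and the smallest basis elements occurring in $e$. A nonempty tuple ${\bf i}=(M_1,\dots,M_t)$ of basis elements defines an operator
$$D_{\bf i}(f)=\{\cdots\{\{f,M_1\},M_2\},\dots,M_t\}$$
on $S(\g)$, which preserves $\g$ and every Poisson ideal.

\begin{definition}\label{def:L}
For $x\in\MM$, the set $\LL_+(x)$ consists of those $y\in\MM$ for which some nonempty tuple ${\bf i}$ from $\MM_+$ satisfies:
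\begin{enumerate}
\item[(a)] $D_{\bf i}(x)\neq0$ and $\ell_+(D_{\bf i}(x))=y$;
\item[(b)] for each $z<x$ in $\MM$, either $D_{\bf i}(z)=0$ or $\ell_+(D_{\bf i}(z))<y$.
\end{enumerate}
The set $\LL_-(x)$ is defined in the same way, using $\MM_-$, $\ell_-$ and the opposite inequalities.
\end{definition}

\begin{definition}\label{def:dickson}
A sequence of distinct pairs $(u_i,v_i)$ from $\MM$, with $u_i\leq v_i$, is \emph{leading-Dicksonian} if $u_j\notin\LL_-(u_i)$ and $v_j\notin\LL_+(v_i)$ whenever $i<j$. The Lie algebra $\g$ is \emph{Dicksonian} if $(\MM,<)$ can be chosen so that all leading-Dicksonian sequences are finite.
\end{definition}

\begin{example}
The Witt algebra has basis $(e_n)_{n\in\ZZ}$, graded and ordered by $n$, with $[e_m,e_n]=(n-m)e_{m+n}$. Taking ${\bf i}=(e_{n-m})$ shows that $e_n\in\LL_+(e_m)$ for $n>2|m|$, and that $e_n\in\LL_-(e_m)$ for $n<-2|m|$. So the first pair of a leading-Dicksonian sequence confines all later pairs to a finite set, and the Witt algebra is Dicksonian.
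\end{example}

\begin{remark}\label{rem:sym}
We will use two immediate consequences of the definitions.
\begin{enumerate}
\item[(i)] Elements of $\LL_-(x)$ have smaller degree than $x$, so $x\notin\LL_-(x)$.
\item[(ii)] Negating the grading and reversing the order interchanges $\LL_+$ and $\LL_-$. Leading-Dicksonian sequences for the two orders therefore correspond under $(u,v)\mapsto(v,u)$.
\end{enumerate}
\end{remark}

\section{Separants in $S(\g)$}\label{sec:separants}

In this section we prove Theorem~\ref{thm:intro}, keeping the notation of Section~\ref{sec:dickson}. The only computation needed is the following application of the Leibniz rule. The derivative appearing in it is traditionally called a \emph{separant}.

\begin{lemma}\label{lem:linear}
Let $w\leq x$ be elements of $\MM$, let $f\in\kk[z\in\MM:w\leq z\leq x]$, and let $y\in\LL_+(x)$. Then $\gen f$ contains an element of the form
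$$\frac{\partial f}{\partial x}\,y+h,\qquad\text{with } h\in B:=\kk[z\in\MM:w\leq z<y].$$
\end{lemma}

\begin{proof}
Choose ${\bf i}=(M_1,\dots,M_t)$ as in Definition~\ref{def:L}, so that $\deg y=\deg x+\sum_j\deg M_j$. For $T\subseteq\{1,\dots,t\}$, let $D_T$ apply the derivations $\{-,M_j\}$ with $j\in T$, in increasing order of $j$.

Let $w\leq z\leq x$. Since each $M_j$ has positive degree, $D_T(z)$ is a linear combination of basis elements $\geq z$, and these have degree less than $\deg y$ if $T$ is a proper subset. Hence $D_T(z)\in B$ for every proper subset $T$. Conditions (b) and (a) give $D_{\bf i}(z)\in B$ for $z<x$, and $D_{\bf i}(x)\in\alpha y+B$ for some $\alpha\in\kk^\times$.

For a monomial $z_1\cdots z_r$ of $f$, the Leibniz rule reads
$$D_{\bf i}(z_1\cdots z_r)=\sum_{T_1\sqcup\dots\sqcup T_r=\{1,\dots,t\}}D_{T_1}(z_1)\cdots D_{T_r}(z_r).$$
All terms lie in $B$, except possibly those in which a single factor $z_k=x$ receives all $t$ derivations. These add up to $D_{\bf i}(x)\,\partial(z_1\cdots z_r)/\partial x$. Since $\partial f/\partial x\in B$, we conclude that $\alpha^{-1}D_{\bf i}(f)\in(\partial f/\partial x)\,y+B$.
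\end{proof}

\subsection{Proof of main theorem}

\begin{theorem}\label{thm:main}
For every Dicksonian graded Lie algebra $\g$ over a field $\kk$ of characteristic zero, each ascending chain of radical Poisson ideals of $S(\g)$ stabilises.
\end{theorem}

\begin{proof}
Fix $(\MM,<)$ with no infinite leading-Dicksonian sequence. By Hilbert's basis theorem, we may assume that $\MM$ is infinite. Enumerate it as $x_1,x_2,\dots$ so that $\{x_1,\dots,x_n\}$ is an interval of $\MM$ for every $n$: start anywhere, and extend alternately upwards and downwards, skipping a side once it is exhausted. Put $R_n=\kk[x_1,\dots,x_n]$.

Suppose that the ACC fails. Take $I$ as in Lemma~\ref{lem:zorn}, and put $J_n=\gen{I\cap R_n}$. These ideals form an ascending chain with union $I$. Each is finitely generated because $R_n$ is noetherian, so none equals $I$. Hence the set
$$E=\{n\geq2:J_n\neq J_{n-1}\}$$
is infinite. For $n\in E$, choose $f_n\in(I\cap R_n)\setminus J_{n-1}$ with $d_n:=\deg_{x_n}f_n$ as small as possible. Then $d_n\geq1$, since $I\cap R_{n-1}\subseteq J_{n-1}$, and
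\begin{equation}\label{eq:min}
\text{every } g\in I\cap R_n \text{ with } \deg_{x_n}g<d_n \text{ belongs to } J_{n-1}.
\end{equation}
Put $s_n=\partial f_n/\partial x_n$.

\medskip

\noindent\emph{Step 1: $s_n\notin I$ for all $n\in E$.}
If $s_n\in I$, then \eqref{eq:min} applies to both $s_n$ and $d_nf_n-x_ns_n$. This gives $d_nf_n\in J_{n-1}$, which is impossible in characteristic zero.

\medskip

\noindent\emph{Step 2: choosing two indices.}
Let $m\in E$. By Step 1, the ideal $\gen{I,s_m}=\bigcup_k\gen{J_k,s_m}$ is finitely generated. So (F) gives
\begin{equation}\label{eq:far}
I\subseteq\gen{J_{n-1},s_m}
\end{equation}
for all sufficiently large $n$. Choosing its elements successively, we obtain an infinite set $E'\subseteq E$ such that \eqref{eq:far} holds for all $m<n$ in $E'$. After shrinking $E'$, and reversing the order and grading if necessary (Remark~\ref{rem:sym}(ii)), we may assume that $x_n>x_1$ for all $n\in E'$. Each such $x_n$ is then the largest of $x_1,\dots,x_n$.

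The infinite sequence of distinct pairs $(x_1,x_n)$, $n\in E'$, is not leading-Dicksonian. As $x_1\notin\LL_-(x_1)$, there must be $m<n$ in $E'$ with $x_n\in\LL_+(x_m)$.

\medskip

\noindent\emph{Step 3: cancelling a leading term.}
Apply Lemma~\ref{lem:linear} to $f_m$, with $w=\min\{x_1,\dots,x_m\}$, $x=x_m$ and $y=x_n$. Since $\{x_1,\dots,x_n\}$ is an interval containing $w$ and $x_n$, we have $B\subseteq R_{n-1}$. We thus obtain an element
$$p=s_mx_n+h\in J_m\subseteq J_{n-1},\qquad\text{with } s_m,h\in R_{n-1}.$$
Let $c\in R_{n-1}$ be the coefficient of $x_n^{d_n}$ in $f_n$. Then
$$s_mf_n-c\,x_n^{d_n-1}p$$
lies in $I\cap R_n$ and has degree less than $d_n$ in $x_n$. By \eqref{eq:min} it lies in $J_{n-1}$, and therefore $s_mf_n\in J_{n-1}$. Also $f_n\in\gen{J_{n-1},s_m}$ by \eqref{eq:far}. Lemma~\ref{lem:split} now gives $f_n\in J_{n-1}$, contrary to the choice of $f_n$.
\end{proof}

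\begin{remark}
The coefficients of our polynomials need not lie in a field. If $C$ is any commutative noetherian $\kk$-algebra, the same proof with $R_n=C[x_1,\dots,x_n]$ shows that $C\otimes_\kk S(\g)$, with its $C$-bilinear bracket, has ACC on radical Poisson ideals.
\end{remark}

\end{document}
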